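\documentclass{amsart}
\usepackage[left=30mm, right=30mm, bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{vojta}{Vojta's inequality}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\numberwithin{equation}{section}

\begin{document}

\title[Counting points in thin sets]{Counting points in thin sets: \\ optimal exponents, uniformly in the coefficients}
\author{Claude}
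\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a polynomial $F(Y,X_1,\ldots,X_n)$ of degree $d\geq 2$ in $Y$, let $N(F,B)$ count the integral $\x\in[-B,B]^n$ at which $F(Y,\x)$ has a rational root. When $F$ is monic in $Y$ and defines a nonsingular hypersurface in $\PP(e,1,\ldots,1)$, the polynomial sieve aims at the exponent $n-1$ proposed by Serre. We obtain the optimal exponent $\max\{n-e(d-1),\lceil n/2\rceil\}$, up to $\ep$. For an arbitrary irreducible $F$, we obtain $N(F,B)\ll B^{n-1+\ep}$ outside one explicit class of exceptions. Neither estimate depends on the coefficients of $F$. Both come from a uniform upper bound of Batyrev--Manin type, for rational and for integral points on any variety. The arithmetic input is Vojta's height inequality, a proof of which was released in a preprint of December 2026 and which we use as a black box.
\end{abstract}

\maketitle

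\section{Introduction}

Let $n,d\geq 2$ and $e\geq 1$ be integers, and let
\begin{equation}\label{F_dfn}
F(Y,\X)=Y^{d}+Y^{d-1}f_1(\X)+\cdots+f_d(\X),
\end{equation}
where $f_i\in\Q[X_1,\ldots,X_n]$ is zero or a form of degree $ei$. We call $F$ nonsingular if its partial derivatives have no common zero in $\C^{n+1}$ besides the origin. Our subject is the counting function
\[
N(F,B):=|\{\x\in[-B,B]^n\cap\Z^n : F(y,\x)=0 \text{ for some } y\in\Q\}|.
\]

Theorems \ref{thm_main}, \ref{thm_thin} and \ref{thm_BM} below rely on Vojta's height inequality for rational points \cite[Conj.~3.4.3]{Voj87}, which we state in \S\ref{sec_vojta}. A proof of this inequality was released very recently in the preprint \cite{OAI26}. We have not checked that proof, and a reader who prefers to await its verification should read these three theorems as consequences of Vojta's conjecture. No other unpublished result is used.

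\begin{thm}\label{thm_main}
Let $F$ be a nonsingular polynomial of the shape (\ref{F_dfn}). For every $\ep>0$ and $B\geq1$,
\[
N(F,B)\ll_{n,d,e,\ep} B^{n-e(d-1)+\ep}+B^{\lceil n/2\rceil+\ep}.
\]
The implied constant does not depend on the coefficients of $F$.
\end{thm}

The first term is the probabilistic prediction: about $B^{n+e}$ pairs $(y,\x)$ are in play, and $F$ has size $B^{de}$. The second term is attained for all $n,d,e$, by the diagonal solutions of $Y^d-X_1^{de}+X_2^{de}-\cdots\pm X_n^{de}=0$.

Bonolis and Pierce \cite{BP24} obtained the exponent $n-1+\frac1{n+1}$ for $n\geq3$, when $F$ is a polynomial in $Y^m$ with $m\geq2$. They originally asserted this uniformly in $F$, but their correction inserts a power of $\log\|F\|$. Theorem \ref{thm_main} restores the uniformity, and saves up to $\lfloor n/2\rfloor$ in the exponent where the sieve saves $n/(n+1)$.

The case $e=1$ is already new. Any nonsingular form $G$ of degree $d\geq 2$ in $s\geq3$ variables takes the shape (\ref{F_dfn}) after scaling and a bounded change of variables, and so
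\begin{equation}\label{forms}
|\{\x\in[-B,B]^s\cap\Z^s: G(\x)=0\}|\ll_{s,d,\ep}B^{s-d+\ep}+B^{\lfloor s/2\rfloor+\ep}.
\end{equation}
Thus the Hardy--Littlewood exponent is an upper bound as soon as $s\geq 2d-1$. Birch's asymptotic formula \cite{Bir62} requires $s>(d-1)2^d$.

Our second result asks for neither nonsingularity nor homogeneity. Call a polynomial $F(Y,\X)$ \emph{exceptional} if it is absolutely irreducible and the field $\overline\Q(\X)[Y]/(F)$ is generated over $\overline\Q(\X)$ by an element $u$ with
\begin{equation}\label{exceptional}
g(u)=\ell(\X),
\end{equation}
where $g$ is a polynomial in one variable and $\ell$ is a nonzero linear form, both over $\overline\Q$.

\begin{thm}\label{thm_thin}
Let $n\geq1$, and let $F\in\Q[Y,X_1,\ldots,X_n]$ be irreducible, with $d=\deg_YF\geq2$. For every $\ep>0$ and $B\geq 1$,
\[
N(F,B)\ll_{n,\deg F,\ep}
\begin{cases}
B^{n-1+\ep} & \text{if $F$ is not exceptional,}\\
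B^{n-1+1/d+\ep} & \text{if $F$ is exceptional.}
\end{cases}
\]
\end{thm}

The polynomials $Y^2-X_1X_2$ and $Y^d-X_1$ show that neither exponent can be lowered. The constants in both theorems are ineffective.

\subsection{Context of the results within Serre's question}

Serre \cite[Ch.~13]{Ser97} asked whether a thin set in $\PP^{n-1}(\Q)$ has $O(B^{n-1}(\log B)^c)$ points of height at most $B$. For type I this is the dimension growth problem; see Salberger \cite{Sal23} and, for degree three, Huang and Liu \cite{HL26}. For type II it reduces to bounding $N(F,B)$ for irreducible $F$ of the shape (\ref{F_dfn}), by \cite[Lemma 3]{Bro03}.

\subsubsection{The exponent}
Buggenhout, Cluckers, Salberger, Santens and Vermeulen \cite{BCSSV25} answered Serre's question for $d\geq4$, and reached the exponent $n-2+2/\sqrt d$ for $d=2,3$. Heath-Brown and Pierce \cite{HBP12} had treated nonsingular cyclic covers with $n\geq10$, with an exponent that tends to $n-3/2$. For inhomogeneous $F$, Bonolis, Pierce and Woo \cite{BPW25} reached $n-1+\frac1{n+1}$ under structural hypotheses, and asked which $F$ admit the exponent $n-1$.

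Theorem \ref{thm_thin} settles both questions up to $B^\ep$. To see that it covers Serre's, note that an absolutely irreducible $F$ of the shape (\ref{F_dfn}) is never exceptional. Over a general line in $\A^n$ it defines a curve with $d$ places at infinity, whereas (\ref{exceptional}) defines a curve with only one.

\subsubsection{Uniformity}
The survey \cite{BPW26} records that no upper bound independent of the coefficients was known for thin sets of type II. It also shows that a uniform affine bound cannot have the form $B^{n-1}(\log B)^c$. Uniformity is a serious Diophantine matter: for $F=Y^2-(X^2+bX+c)$, any uniform bound $o(B)$ solves B\"uchi's problem, which Vojta \cite{Voj00} deduced from the Bombieri--Lang conjecture. In a similar spirit, Kravatskiy \cite{Kra26} derives Rudin's conjecture, the case $F=Y^2-(qX+a)$, from the $abc$ conjecture.

\subsection{Context of the results within the Batyrev--Manin conjecture}\label{sec_BM}

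Let $V$ be a geometrically integral variety of positive dimension over a field of characteristic zero. Let $\pi:V\dashrightarrow\A^N$ be generically finite onto its image. A \emph{resolution} of $(V,\pi)$ is a smooth projective model $\widetilde V$ on which $\pi$ becomes a morphism to $\PP^N$, such that the pullback $L$ of the hyperplane at infinity is supported on a simple normal crossings (snc) divisor $D=L_{\rm red}$. For $\iota\in\{0,1\}$ set
\[
a_\iota(V):=\inf\{a\in\Q : K_{\widetilde V}+\iota D+aL\text{ is big}\}.
\]
The spaces $H^0(\widetilde V,m(K_{\widetilde V}+\iota D+aL))$, viewed as spaces of rational pluricanonical forms, do not depend on the resolution, and their formation commutes with field extension. Thus $a_\iota(V)$ is well defined.

The number $a_0$ is the Fujita invariant, which Batyrev and Manin \cite{BM90} predicted to govern rational points, and $a_1$ is its analogue for integral points. For $\x\in\Q^N$ let $H(\x)$ be the height of $[1:\x]$.

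\begin{thm}\label{thm_BM}
Let $\Xcal\subset\A^M$ be defined by polynomials over $\Q$ of degree at most $c$. Suppose the projection $\pi:\Xcal\to\A^N$ to the first $N$ coordinates has finite fibres. Fix $\al\geq0$ and $\iota\in\{0,1\}$. Let $S$ be the set of $P\in\Xcal(\Q)$ such that
\begin{enumerate}[(i)]
\item $H(\pi(P))\leq B$, and in addition $\pi(P)\in\Z^N$ if $\iota=1$;
\item $P$ lies on no geometrically integral $\Q$-subvariety $V\subset\Xcal$ of positive dimension with $a_\iota(V)>\al$.
\end{enumerate}
Then $|S|\ll_{M,c,\al,\ep}B^{\al+\ep}$ for every $\ep>0$ and $B\geq1$.
\end{thm}

Note that neither the coefficients of $\Xcal$ nor the last $M-N$ coordinates of $P$ are restricted in size. The closest antecedent is due to McKinnon \cite{McK11}, who deduced the Batyrev--Manin conjecture for a fixed K3 surface from Vojta's conjecture, by showing that pairs of points repel each other.

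To use Theorem \ref{thm_BM} one must control all subvarieties at once. Subvarieties with large Fujita invariant are studied in \cite{LTT18,HJ17}. We need the following precise statement, which is independent of Vojta's inequality.

\begin{prop}\label{prop_smooth}
Let $F$ be nonsingular of the shape (\ref{F_dfn}), and let $\Xcal_F\subset\PP(e,1,\ldots,1)$ be its zero locus, with its projection to $\PP^{n-1}$. Then every complex subvariety $V\subset\Xcal_F$ of positive dimension satisfies
\[
a_0(V)\leq\max\{n-e(d-1),\lceil n/2\rceil\}.
\]
\end{prop}

This extends the classical fact that a nonsingular hypersurface of degree at least two contains no linear space of more than half its dimension. For related results on families of lines, see Beheshti and Riedl \cite{BR21}.

\subsection{Outline of the method}

The proof of Theorem \ref{thm_BM} has three main ingredients.

The first is a congruence. Suppose $V$ has dimension $r$, with coordinates $x_1,\ldots,x_r$, and that $k$ points of $V$ have $x_l$ congruent modulo $Q_l$ for each $l$. We apply Vojta's inequality to a blow-up of $V^k$, following Silverman's interpretation of greatest common divisors \cite{Sil05}. It yields, roughly,
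\[
(k-2)\log(Q_1\cdots Q_r)\leq k\,a_\iota(V)\log B.
\]
The pigeonhole principle offers $Q_1\cdots Q_r\approx|S|$, and letting $k\to\infty$ would finish the proof. However, the resulting $k$-tuples could all lie in Vojta's exceptional set, about which nothing is known. The next lemma removes this obstacle.

\begin{lemma}[Congruence lemma]\label{lemma_cong}
Fix integers $r,E\geq1$ and reals $A,\eta>0$, and let $B$ be sufficiently large in terms of these. Let $S\subset\Q^r$ be a nonempty set of points of height at most $B$, such that no hypersurface of degree at most $E$ contains more than $B^{-\eta}|S|$ of them. To each $\x\in S$ attach a positive integer $\delta(\x)\leq B^A$ divisible by the denominators of its coordinates. Then there are a subset $S'\subset S$ and a squarefree integer $Q=Q_1\cdots Q_r$ such that
\begin{enumerate}[(i)]
\item $Q\geq B^{-\eta}|S|$, and every prime factor of $Q$ exceeds $\log B$;
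\item $(Q,\delta(\x))=1$ and $x_l\equiv x_l'\pmod{Q_l}$ for all $\x,\x'\in S'$ and $1\leq l\leq r$;
\item $S'$ lies on no hypersurface of degree at most $E$.
\end{enumerate}
\end{lemma}

The second ingredient concerns the coefficients. We regard them as variables and work on fibre powers of a family, as Caporaso, Harris and Mazur \cite{CHM97} did. The height of the coefficients then enters the inequality with some factor. In the manner of Viehweg's fibre product trick \cite{Vie83}, a theorem of Popa and Schnell \cite{PS14} makes this factor independent of $k$. Coefficients of size $B^{O(1)}$ therefore cost nothing in the limit (\S\ref{sec_main}).

The third ingredient shows that they may be assumed to have this size. If $V$ has enough points with $H(\pi(P))\leq B$, then $(V,\pi)$ has a birational model with coefficients $B^{O(1)}$ (\S\ref{sec_reduction}). This plays the role intended for \cite[Lemma 2.1]{BP24}, which was withdrawn in the correction to that paper.

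We bound $a_1$ in \S\ref{sec_affine}, prove Proposition \ref{prop_smooth} in \S\ref{sec_smooth}, and deduce the three theorems in \S\ref{sec_concluding}.

\subsection{Notation}
We put $h=\log H$. For a $\Q$-divisor $G$ on a projective variety over $\Q$, $h_G$ is an associated Weil height. A divisor is \emph{$\Q$-effective} if it is $\Q$-linearly equivalent to an effective one, and \emph{free} if its linear system has no base points.

\section{Preliminaries on heights and adjoint divisors}

\subsection{The height inequality}\label{sec_vojta}
This is the form in which we use \cite[Conj.~3.4.3]{Voj87} and \cite{OAI26}.

\begin{vojta}
Let $W$ be a smooth projective variety over $\Q$, let $D$ be an snc divisor (possibly zero), let $A$ be ample, and let $\ep>0$. There is a proper closed subset $Z\subset W$ such that
\[
m_\infty(D,w)+h_{K_W}(w)\leq\ep\,h_A(w)+O(1)\qquad\text{for all } w\in W(\Q)\setminus Z,
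\]
where $m_\infty(D,\cdot)$ is the archimedean proximity function of $D$.
\end{vojta}

Let $z$ be a tuple of generators of $\Q(W)$. Projective coordinates on $W$ are rational functions of $z$, so $h_A(w)\ll h(z(w))+1$ off a proper closed subset. Suppose also that $D$ is supported on the polar divisors of finitely many morphisms $W\to\PP^N$, and that $w$ has integral image under each. Then $m_\infty(D,w)=h_D(w)+O(1)$. Hence for every $\ep>0$, all such $w$ outside a proper closed subset satisfy
\begin{equation}\label{vojta}
h_{K_W+D}(w)\leq\ep\,h(z(w))+O(1).
\end{equation}

\subsection{Extending sections from a generic fibre}
We use the following theorem of Popa and Schnell \cite[Thm.~1.4, Variant 1.6]{PS14}. Let $(W,\Delta)$ be a projective log canonical pair, let $f:W\to\PP^s$ be a morphism, and let $G$ be a Cartier divisor with $G\sim_\Q m(K_W+\Delta)$, where $m\geq1$. Then $f_*\Ocal(G)\otimes\Ocal(m(s+1))$ is globally generated.

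\begin{lemma}\label{lemma_PS}
Let $W$ be a smooth projective variety over $\Q$. Let $f:W\to\PP^s$ be a morphism, let $W_{\rm gen}$ be the generic fibre of $W\to f(W)$, and let $L_0$ be the pullback of a hyperplane. Let $D$ be an snc divisor, $L'$ a free divisor, $a>0$, and $m\geq1$ an integer with $ma\in\Z$. Then
\[
H^0\big(W,m(K_W+D+aL'+(s+1)L_0)\big)\quad\text{spans}\quad H^0\big(W_{\rm gen},m(K_W+D+aL')\big)
\]
over the function field of $f(W)$.
\end{lemma}

\begin{proof}
Take $\Delta=D+\frac abL''$, where $b>a$ is an integer and $L''$ is a general member of $|bL'|$. By Bertini's theorem the pair is log canonical. Now pass to the stalk at the generic point of $f(W)$.
\end{proof}

What matters is that the coefficient $s+1$ does not involve $\dim W$.

\subsection{Sequences of varieties}\label{sec_ultra}
We will prove Theorem \ref{thm_BM} by examining a sequence of counterexamples, and it is convenient to package such a sequence as one variety. Fix a nonprincipal ultrafilter on the positive integers; ``almost all $j$'' refers to it. Let $\KK$ be the field of sequences of rational numbers, modulo equality for almost all $j$. A variety $V$ over $\KK$ is represented by a sequence $(V_j)$ of varieties over $\Q$ with equations of bounded degree. A constructible condition on the coefficients holds for $V$ precisely when it holds for almost all $V_j$.

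A \emph{hyperfinite set} $S\subset V(\KK)$ is given by finite sets $S_j\subset V_j(\Q)$; its elements are the classes of sequences $P_j\in S_j$. We fix a sequence $B=(B_j)$ tending to infinity. Quantities such as $|S|$ and $h(P)$ are sequences of real numbers. Inequalities between them are asserted for almost all $j$, with implied constants independent of $j$. These conventions are in force in \S\ref{sec_reduction}, \S\ref{sec_main} and \S\ref{sec_proof_BM}. We need two observations.

First, let $z$ be a finite tuple in $\KK$, and let $W$ be a projective variety over $\Q$ with function field $\Q(z)$. Then $z$ determines points $w_j\in W(\Q)$, and any given proper closed subset of $W$ is avoided by almost all of them. Thus (\ref{vojta}) with $D=0$ applies to $w=(w_j)$ whenever $W$ is smooth.

Second, suppose that a hyperfinite set $S$ is Zariski dense in a geometrically integral variety $V$ defined over a countable field $k_0\subset\KK$. Then $S$ contains a point that is generic over $k_0$. Indeed, list the proper closed $k_0$-subsets as $Z_1,Z_2,\ldots$, and choose $P_j\in S_j$ outside $Z_{1,j},\ldots,Z_{i,j}$ with $i\leq j$ as large as possible. Repeating this, we find in $S$ any finite number of independent generic points over $k_0$.

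\section{Reduction to coefficients of polynomial size}\label{sec_reduction}

\begin{prop}\label{prop_reduction}
Let $(V,\pi)$ be as in \S\ref{sec_BM}, over $\KK$. Suppose that $V$ contains a Zariski dense hyperfinite set $S$ with $H(\pi(P))\leq B$ for all $P\in S$. Then there is a finite tuple $t$ in $\KK$ with
\[
h(t)\ll\log B,
\]
and a closed subvariety $V'$ of an affine space, defined over $\Q(t)$, with the following property. There is a birational map $V\dashrightarrow V'$ over $\KK$ whose first $N$ coordinates are those of $\pi$.
\end{prop}

\subsection{Cross-ratios}
Let $k_0\subset\KK$ be a finitely generated field over which $V$, $\pi$ and a resolution $\widetilde V$ are defined. Choose an integer $C\geq1$ such that $\pi_*\Ocal(K_{\widetilde V})\otimes\Ocal(C-1)$ is globally generated, and put
\[
\Hcal=H^0(\widetilde V,K_{\widetilde V}+CL),\qquad\rho=\dim\Hcal\geq2.
\]
The ratios of elements of $\Hcal$ include the coordinates of $\pi$, as well as a basis of $k_0(V)$ over $k_0(\pi)$. So these ratios generate $k_0(V)$.

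For a basis $\omega_1,\ldots,\omega_\rho$ of $\Hcal$, write $[R_1,\ldots,R_\rho]=\det((\omega_i/\omega_1)(R_l))_{i,l}$. We define the \emph{cross-ratio} of $2\rho$ independent generic points to be
\begin{equation}\label{cross}
\lambda(R_1,\ldots,R_\rho;R_1',\ldots,R_\rho')=
\frac{[R_1',R_2,\ldots,R_\rho]\,[R_1,R_2',\ldots,R_\rho']}{[R_1,R_2,\ldots,R_\rho]\,[R_1',R_2',\ldots,R_\rho']}.
\end{equation}
It is independent of the basis, and of the birational model of $(V,\pi)$.

Take independent generic points $P_1,P_2,\ldots\in S$ over $k_0$. We use the first $\rho^2$ of them to supply $R_1',R_2,\ldots,R_\rho$, together with $\rho$ disjoint choices of $(R_2',\ldots,R_\rho')$. Then (\ref{cross}) gives $\rho$ functions $\lambda_1,\ldots,\lambda_\rho$ of the remaining point $R_1$. Up to constants, these are ratios of elements of $\Hcal\otimes\KK$ with a common denominator.

Their numerators form a basis of $\Hcal\otimes\KK$. Indeed this is an open condition on the $\rho$ choices, and it is met by omitting one point at a time from a $\rho$-tuple with nonzero determinant. Hence $(\pi,\lambda_1,\ldots,\lambda_\rho)$ maps $V$ birationally to a closed subvariety $V'\subset\A^{N+\rho}$.

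For $i>\rho^2$ let $P_i'\in V'(\KK)$ be the image of $P_i$. These points are Zariski dense in $V'$, since only finitely many of the $P_i$ can fail to be generic over a given finitely generated field. So in any fixed degree, the polynomials vanishing on $V'$ are those vanishing at finitely many $P_i'$. It follows that for some $b$, the variety $V'$ is defined over
\[
k'=\Q(t),\qquad t=(P'_{\rho^2+1},\ldots,P_b').
\]
Let $s$ be the number of coordinates of $t$. Each of them is a cross-ratio or has height at most $B$. It remains to bound the heights of cross-ratios.

\subsection{An inequality for many cross-ratios}
Set $k=s(s+1)+2$ and $b'=b+2\rho k$. Divide $P_{b+1},\ldots,P_{b'}$ into $k$ blocks of $2\rho$ points, with cross-ratios $\mu_1,\ldots,\mu_k$. Put $z=(t,P'_{b+1},\ldots,P'_{b'})$. We claim that for every $\ep>0$,
\begin{equation}\label{cross_ineq}
\sum_{l=1}^kh(\mu_l)\leq(s+1)h(t)+2\rho kC\log B+\ep\,h(z)+O(1).
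\end{equation}

The field $\Q(z)$ is the function field of $(V')^{2\rho k}$ over $k'$. Let $W$ be a smooth projective model of it over $\Q$, on which $t$ and the $\pi(P_i)$ for $b<i\leq b'$ define morphisms to $\PP^s$ and $\PP^N$. Let $L_0$ and $L_i$ be the pullbacks of the hyperplanes at infinity, and put
\[
G=K_W+C\sum_{b<i\leq b'}L_i+(s+1)L_0.
\]
Let $\Hcal'$ be the analogue of $\Hcal$ for $V'$ over $k'$, and fix a nonzero $\omega\in\Hcal'$. Let $\Omega_0$ be the wedge product of $2\rho k$ copies of $\omega$, one for each factor, with a nonzero top form of $k'/\Q$. Define
\[
\Gamma=\{\phi\in\Q(z):\phi\,\Omega_0\in H^0(W,G)\}.
\]
This space does not depend on the choice of $W$. A permutation of the $2\rho k$ factors changes $\Omega_0$ at most by a sign, so it preserves $\Gamma$. By Lemma \ref{lemma_PS} with $m=1$ and $D=0$, and the K\"unneth formula, the $k'$-span of $\Gamma$ is $(\omega^{-1}\Hcal')^{\otimes2\rho k}$.

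Now antisymmetrize within each of the $2k$ half-blocks of $\rho$ factors. This operation preserves $\Gamma$. It maps $(\omega^{-1}\Hcal')^{\otimes2\rho k}$ onto the $k'$-line spanned by the product of the $2k$ determinants. Hence $\Gamma$ contains a nonzero element $\phi$ of that line. Exchanging the first points of the two halves of the $l$-th block multiplies $\phi$ by $\mu_l$. Therefore
\[
\phi\prod_{l\in J}\mu_l\in\Gamma\qquad\text{for every }J\subset\{1,\ldots,k\}.
\]
The projective point with these $2^k$ coordinates is the image of $w$ under a subsystem of $|G|$, so its logarithmic height is at most $h_G(w)+O(1)$. It is also the Segre product of the points $[1:\mu_l]$, so this height equals $\sum_lh(\mu_l)$. Now (\ref{vojta}) with $D=0$ gives (\ref{cross_ineq}).

\subsection{Averaging over permutations}
A permutation of $P_1,\ldots,P_{b'}$ induces a $k_0$-automorphism of $k_0(P_1,\ldots,P_{b'})$. So (\ref{cross_ineq}) remains true, with the same $s$ and $k$, after any such permutation. Let $\overline h$ be the mean of $h(\lambda)$ over all ordered choices of $2\rho$ distinct points among $P_1,\ldots,P_{b'}$. Let $1/\ep$ be the number of coordinates of $z$.

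The logarithmic height of a tuple is at most the sum of those of its coordinates. Averaging (\ref{cross_ineq}) over all permutations therefore gives
\[
k\overline h\leq\big(s(s+1)+1\big)(\overline h+\log B)+2\rho kC\log B+O(1).
\]
By the choice of $k$ we get $\overline h\ll\log B$. Every one of the finitely many cross-ratios then satisfies $h(\lambda)\ll\log B$, and Proposition \ref{prop_reduction} follows.

\section{Proof of the congruence lemma}

This section is elementary, and $B$ is an ordinary real number. Implied constants may depend on $r,E,A,\eta$. Let $v(\x)\in\Q^\nu$ be the vector of all monomials in $\x$ of degree at most $E$. For $T\subset S$ and a linear subspace $\Phi\subset\Q^\nu$, write $T(\Phi)=\{\x\in T:v(\x)\in\Phi\}$. Set
\[
\theta=\frac{\eta}{2r(4^\nu+1)},\qquad z=B^\theta,\qquad R=z^{4^\nu+1},
\]
so that $R^r=B^{\eta/2}$. Call a nonempty set $T\subset S$ \emph{$\Lambda$-diffuse} if
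\[
|T(\Phi)|\leq\Lambda z^{-4^c}|T|\qquad\text{for every subspace $\Phi$ of codimension $c\geq1$.}
\]
By hypothesis, $S$ is $1$-diffuse.

\subsection{Imposing one congruence}

\begin{lemma}\label{lemma_step}
Let $T$ be $\Lambda$-diffuse, with $1\leq\Lambda\leq z$ and $|T|\geq2R^r$. Let $O(1)$ primes be excluded in advance. Then there are an index $l$, a prime $q\in[z,2z]$ that is not excluded, and a set $T'\subset T$ with $|T'|\geq|T|/(8rz)$, with the following properties. We have $q\nmid\delta(\x)$ for all $\x\in T'$, the coordinate $x_l$ is constant modulo $q$ on $T'$, and $T'$ is $8r\Lambda(\log B)^2$-diffuse.
\end{lemma}

\begin{proof}
Say that a value of the coordinate $x_l$ is popular if it is taken by more than $|T|/R$ points of $T$. At most $R^r\leq|T|/2$ points have all their coordinates popular. So for some $l$, the set $T_0$ of points of $T$ with $x_l$ unpopular has $|T_0|\geq|T|/(2r)$.

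Let $\mathcal F_c$ be the family of subspaces of codimension $c\geq1$ with $|T(\Phi)|\geq z^{-4^c-1}|T|$. We claim that
\begin{equation}\label{disjoint}
\sum_{\Phi\in\mathcal F_c}|T(\Phi)|\leq2|T|.
\end{equation}
If not, a subfamily with at most $2z^{4^c+1}+1$ members already has sum exceeding $2|T|$. Two members meet in codimension at least $c+1$. So the pairwise intersections contribute in total
\[
\ll z^{2\cdot4^c+2}\cdot\Lambda z^{-4^{c+1}}|T|\leq z^{-5}|T|.
\]
By inclusion--exclusion, the union of the sets $T(\Phi)$ then has more than $|T|$ elements, which is absurd.

Choose $q$ uniformly at random among the permitted primes in $[z,2z]$. It divides a given nonzero integer of size $B^{O(1)}$ with probability $O(z^{-1}\log B)$. For $\Phi\in\mathcal F_c$ and $\x\in T_0(\Phi)$, let $n(\x,\Phi)$ count the $\x'\in T(\Phi)$ for which $q$ divides the numerator of $x_l-x_l'$. Separating the terms with $x_l'=x_l$, we see that its expectation is at most
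\[
|T|/R+O(z^{-1}\log B)\,|T(\Phi)|\ll\Lambda(\log B)z^{-4^c-1}|T|.
\]
Call the pair $(\x,\Phi)$ crowded if $n(\x,\Phi)>\Lambda(\log B)^2z^{-4^c-1}|T|$. By Markov's inequality this has probability $O(1/\log B)$.

By (\ref{disjoint}) there are at most $2\nu|T|$ pairs. Hence the expected number of $\x\in T_0$ that belong to a crowded pair, or have $q\mid\delta(\x)$, is $O(|T|/\log B)$. Fix $q$ for which this number is at most $|T_0|/2$, and discard those points. Sort the rest by $x_l$ modulo $q$, and let $T'$ be the largest class. Then $|T'|\geq|T|/(8rz)$.

Finally, let $\Phi$ have codimension $c\geq1$. Then
\[
|T'(\Phi)|\leq\Lambda(\log B)^2z^{-4^c-1}|T|\leq8r\Lambda(\log B)^2z^{-4^c}|T'|.
\]
The first inequality is immediate if $\Phi\notin\mathcal F_c$. Otherwise it holds because no point of $T'$ belongs to a crowded pair.
\end{proof}

\subsection{Iteration}
Starting from $S$, apply Lemma \ref{lemma_step} repeatedly, each time excluding the primes already used. Stop when the current set has fewer than $2R^r$ elements, or after $\lceil(r+2)/\theta\rceil$ steps, whichever comes first. Throughout, $\Lambda\leq(\log B)^{O(1)}\leq z$. Let $S'$ be the final set and $J$ the number of steps. Let $Q_l$ be the product of the primes used with index $l$, so that $Q\geq z^J$.

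If we stopped for the first reason, then $|S|(8rz)^{-J}<2B^{\eta/2}$. If we stopped for the second, then $z^J\geq B^{r+2}\geq|S|$. In both cases (i) holds for large $B$. Property (ii) holds by construction. Since $S'$ is $z$-diffuse, we have $S'(\Phi)\neq S'$ for every proper subspace $\Phi$, which is (iii). This proves Lemma \ref{lemma_cong}.

\section{The main estimate: sets that avoid subvarieties}\label{sec_main}

\begin{dfn}
Let $V$ be a variety over $\KK$ and let $\eta>0$. A nonempty hyperfinite set $S\subset V(\KK)$ is \emph{$\eta$-spread} if $|S\cap Z|\ll_ZB^{-\eta}|S|$ for every proper closed subset $Z\subset V$ defined over $\KK$.
\end{dfn}

Such a set is Zariski dense. The property survives if we pass to a subset of size $\gg|S|$, and in particular if we delete a proper closed subset. It therefore passes to any birational model of $V$.

\begin{prop}\label{prop_count}
Let $(V,\pi)$ be as in \S\ref{sec_BM}, over $\KK$. Let $a>0$ be a rational number such that $K_{\widetilde V}+\iota D+aL$ is big. Let $S\subset V(\KK)$ be $\eta$-spread. Suppose that for all $P\in S$ we have $H(\pi(P))\leq B$, and that $\pi(P)$ is integral if $\iota=1$. Then $|S|\ll B^{a+2\eta}$.
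\end{prop}

\subsection{The fibre power}
By Proposition \ref{prop_reduction} we may assume that $V\subset\A^M$ is defined over $\Q(t)$ and that $\pi$ is a coordinate projection, where $t\in\KK^s$ and $h(t)\leq c_0\log B$ for a constant $c_0$. Let $r=\dim V$. Choose $r$ coordinates $\x=(x_1,\ldots,x_r)$ of $\pi$ that are algebraically independent on $V$.

Let $T\subset\A^s_\Q$ be the variety with generic point $t$, and let $\mathcal V\subset T\times\A^M$ be the closure of $V$. Choose an integral polynomial $\Theta$, not identically zero on $T\times\A^r$, such that the open set $\{\Theta\neq0\}$ lies over the smooth locus of $T$ and $\mathcal V\to T\times\A^r$ is finite \'etale over it. Let $\mathcal V^\circ$ be the part of $\mathcal V$ where $\Theta\neq0$.

At the cost of a constant factor in $|S|$, we may assume that $\Theta(t,\x(P))\neq0$ for all $P\in S$, and that $\x$ is injective on $S$. The coordinates on $\mathcal V^\circ$ are integral over the ring generated by $t,\x,1/\Theta$, so $h(P)\ll\log B$ on $S$. Let $\delta(\x(P))$ be the product of the denominators of the coordinates of $t$ and $P$ with the absolute value of the numerator of $\Theta(t,\x(P))$. Then $\delta\leq B^A$ for a constant $A$.

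Fix an integer $k\geq3$ so large that
\begin{equation}\label{k_choice}
ak+(s+1)c_0+1\leq(k-2)(a+\eta).
\end{equation}
Let $U$ be the $k$-fold fibre power of $\mathcal V^\circ$ over $T$. It is \'etale over the smooth locus of $T\times\A^{rk}$, hence smooth. It is irreducible because $V$ is geometrically integral. For $1\leq l\leq r$, the subscheme
\[
Z_l=\{x_l^{(1)}=\cdots=x_l^{(k)}\}\subset U
\]
is smooth of codimension $k-1$.

By resolution of singularities, there are a smooth projective variety $W$ over $\Q$, an open set $W^\circ\subset W$, and a proper birational morphism $\sigma:W^\circ\to U$ with the following properties.
\begin{enumerate}[(i)]
\item The maps $t,\pi^{(1)},\ldots,\pi^{(k)}$ extend to morphisms from $W$ to projective spaces. We denote the pullbacks of the hyperplanes at infinity by $L_0,L_1,\ldots,L_k$.
\item The divisor $D_W=(L_1+\cdots+L_k)_{\rm red}$ is snc.
\item Each $E_l=\sigma^{-1}(Z_l)$ is a Cartier divisor on $W^\circ$.
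\end{enumerate}
The divisors $L_0,\ldots,L_k$ do not meet $W^\circ$.

\subsection{An auxiliary divisor}
Since $K_{\widetilde V}+\iota D+aL$ is big, some multiple of it has a nonzero section. Take the product of $k$ copies of this section on $\widetilde V^k$. By birational invariance, it gives a nonzero section of $m(K_W+\iota D_W+a\sum_{i\geq1}L_i)$ on the generic fibre of $W$ over $T$, for some $m\geq1$. By Lemma \ref{lemma_PS} there is a nonzero rational $m$-canonical form $\Omega$ on $W$ such that
\[
G:=\tfrac1m\operatorname{div}(\Omega)+\iota D_W+a\sum_{i=1}^kL_i+(s+1)L_0\geq0.
\]
The form $\Omega$ is regular on $W^\circ$, so it is the pullback of a regular form on $U$. Now $\sigma$ factors through the blow-up of $Z_l$, whose exceptional divisor has discrepancy $k-2$. Consequently
\begin{equation}\label{vanishing}
G\geq(k-2)E_l\quad\text{on }W^\circ,\qquad1\leq l\leq r.
\end{equation}
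All these data, including the properness of $\sigma$ and (\ref{vanishing}), extend over $\Z[1/N_0]$ for some integer $N_0\geq 1$.

\subsection{Choice of the points}
Choose $\ep>0$ such that $\ep\,h(t,P_1,\ldots,P_k)\leq\log B$ for all $P_1,\ldots,P_k\in S$. Consider the union of the exceptional set in (\ref{vojta}) for $(W,\iota D_W,\ep)$, the support of $G$, and the exceptional locus of $\sigma$. The part of this union in $W^\circ$ has image in $T\times\A^{rk}$ that is not dense. So the image lies in the zero set of a polynomial $\Psi$ for which $\Psi(t,\x^{(1)},\ldots,\x^{(k)})$ is a nonzero polynomial in the $\x^{(i)}$. Let $E\geq1$ bound its degree.

For each $j$ select a hypersurface of degree at most $E$ containing as many points of $\x(S_j)$ as possible. These form a hypersurface over $\KK$. Since $S$ is $\eta$-spread, Lemma \ref{lemma_cong} applies to almost all $\x(S_j)$, with $\eta/2$ in place of $\eta$. We obtain $S'\subset S$ and $Q=Q_1\cdots Q_r\geq B^{-\eta/2}|S|$.

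Evaluation on $\x(S')$ is injective on polynomials of degree at most $E$, and a tensor power of an injective linear map is injective. So there are $P_1,\ldots,P_k\in S'$ with
\[
\Psi(t,\x(P_1),\ldots,\x(P_k))\neq0.
\]
Let $w$ be the point of $W^\circ$ above $(t,P_1,\ldots,P_k)\in U$.

Let $q$ be a prime dividing $Q_l$. Then $q\nmid N_0$, since $q>\log B$. As $q$ divides no $\delta(\x(P_i))$, the point $\sigma(w)$ is $q$-integral on $U$, and it reduces modulo $q$ into $Z_l$. By properness, $w$ is $q$-integral on $W^\circ$ and reduces into $E_l$. By (\ref{vanishing}), the prime $q$ contributes at least $(k-2)\log q$ to $h_G(w)$. Since $G$ is effective and $w$ is outside its support, the remaining places contribute at least $-O(1)$ in total. Thus
\[
(k-2)\log Q\leq h_G(w)+O(1).
\]
On the other hand, (\ref{vojta}) gives
\[
h_G(w)\leq\log B+ak\log B+(s+1)c_0\log B+O(1).
\]
By (\ref{k_choice}) we conclude that $Q\ll B^{a+\eta}$. This proves Proposition \ref{prop_count}.

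\section{Estimates for the integral exponent}\label{sec_affine}

Here the ground field is algebraically closed of characteristic zero.

\begin{lemma}\label{lemma_form}
Let $(V,\pi)$ have dimension $r$. Let $u_1,\ldots,u_r$ be algebraically independent functions with $\operatorname{div}(u_i)+c_iL\geq0$ on $\widetilde V$, where $c_i\in\Q_{>0}$. Then $K_{\widetilde V}+D+(\sum_i c_i)L$ is $\Q$-effective. In particular $a_1(V)\leq r$, and $K_{\widetilde V}+(r+1)L$ is $\Q$-effective.
\end{lemma}

\begin{proof}
The form $du_1\wedge\cdots\wedge du_r$ is regular off $D$. It equals $u_1\cdots u_r\bigwedge_i(du_i/u_i)$, and the last factor has at most simple poles. This proves the first claim. For the rest, take the $u_i$ among the coordinates of $\pi$, and use that $L$ is big and $D\leq L$.
\end{proof}

\begin{prop}\label{prop_affine}
Let $\pi:V\dashrightarrow\A^n$ be dominant and generically finite of degree $d\geq2$. Either $a_1(V)\leq n-1$, or the function field of $V$ is generated over that of $\A^n$ by an element $u$ satisfying (\ref{exceptional}). In the second case, $a_1(V)\leq n-1+1/d$.
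\end{prop}

\begin{proof}
Let $\widetilde V=V_n\supset V_{n-1}\supset\cdots\supset V_1$ be the preimages of a general flag of linear subspaces of $\PP^n$. By Bertini's theorem each $V_i$ is smooth, irreducible of dimension $i$, and transverse to $D$. So rounding multiples of $L$ commutes with restriction to $V_i$.

The Kawamata--Viehweg theorem \cite[Thm.~9.1.18]{Laz04} states that $K+\lceil G\rceil$ has no higher cohomology if $G$ is a nef and big $\Q$-divisor whose fractional part has snc support. We have $D=\lceil cL\rceil$ for small $c>0$. Together with Serre duality, this gives, for $i\geq2$,
\begin{equation}\label{KV}
H^1(V_i,K_{V_i}+D+(i-2)L)=0,\qquad H^1(V_i,-\lceil(1-1/d)L\rceil)=0.
\end{equation}
By adjunction and the first vanishing, every section of $K_{V_{i-1}}+D+(i-2)L$ lifts to a section of $K_{V_i}+D+(i-1)L$. Hence $a_1(V)\leq n-1$ unless $H^0(V_1,K_{V_1}+D)=0$.

In the remaining case, Riemann--Roch shows that $V_1\cong\PP^1$ and that $D$ meets it in a single point $\infty$. Thus $L|_{V_1}=d\cdot\infty$. Since $\lfloor L/d\rfloor-L=-\lceil(1-1/d)L\rceil$, the second vanishing in (\ref{KV}) shows that sections of $\lfloor L/d\rfloor$ lift from $V_{i-1}$ to $V_i$. So a coordinate on $V_1\setminus\{\infty\}$ extends to a function $u$ on $\widetilde V$ with $\operatorname{div}(u)+L/d\geq0$.

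The function $u$ takes $d$ distinct values on a general fibre of $\pi$, so it generates the function field. Let $u^d+g_1u^{d-1}+\cdots+g_d$ be its minimal polynomial. By the bound on the poles of $u$, each $g_i$ is a polynomial in $\X$ of degree at most $i/d$. This is an equation of the shape (\ref{exceptional}). Finally, apply Lemma \ref{lemma_form} to $u$ and to $n-1$ linear forms that complete $\ell$ to a basis.
\end{proof}

\section{Proof of Proposition \ref{prop_smooth}}\label{sec_smooth}

We work over $\C$, and $L$ denotes the pullback of $\Ocal(1)$ from $\PP^{n-1}$. Suppose the proposition fails for a subvariety $V_0$. Fix a rational number $a$ with
\begin{equation}\label{a_range}
\max\{n-e(d-1),\lceil n/2\rceil\}<a<a_0(V_0).
\end{equation}
We will construct a globally generated vector bundle whose first Chern class is too small for it to have $(de-1)L$ as a quotient, although nonsingularity provides such a quotient.

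\subsection{Passing to a Fano variety}
The divisor $K_{\widetilde V_0}+aL$ is not pseudo-effective. Choose an integer $m>a$ and pullbacks $L^{(1)},\ldots,L^{(m)}$ of general hyperplanes. Then $(\widetilde V_0,\frac am\sum_iL^{(i)})$ is klt.

By \cite[Cor.~1.3.3]{BCHM10}, a minimal model program for this pair ends with a birational contraction $\widetilde V_0\dashrightarrow V'$ and a Mori fibre space structure on $V'$. Let $L'$ be the pushforward of $L$. Then $V'$ is $\Q$-factorial, the pushed-forward pair is klt, and $-(K_{V'}+aL')$ is relatively ample. The relative Picard number is one and $L'$ is big, so $L'$ is relatively ample too.

Let $\Sigma\subset V'$ be the base locus of the pushed-forward system of hyperplanes. Off $\Sigma$, the map to $\PP^{n-1}$ is a morphism and $L'$ is the pullback of $\Ocal(1)$. We claim that
\begin{equation}\label{codim}
\operatorname{codim}\Sigma\geq a.
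\end{equation}
We use \cite[Thm.~18.22]{Kol92}: if $(X,\sum b_iB_i)$ is log canonical at a point of $\bigcap B_i$, and $K_X$ and the Weil divisors $B_i$ are $\Q$-Cartier, then $\sum b_i\leq\dim X$. Cut $V'$ by general hyperplanes until a given component of $\Sigma$ becomes finite, and apply this to the transforms of the $L^{(i)}$. This gives (\ref{codim}).

Let $\Phi$ be a general fibre of the Mori fibre space, and let $r=\dim\Phi\geq1$. It is normal, and birational to a subvariety $V\subset V_0$. The divisors $L'$ and $-(K_\Phi+aL')$ are ample on $\Phi$. The set $\Sigma\cap\Phi$ is empty or has codimension at least $a>1$ in $\Phi$.

Take a resolution $\widetilde V$ with birational morphisms to $V$ and to $\Phi$, the latter denoted by $\sigma$. Then $\sigma_*L\sim L'$. By Lemma \ref{lemma_form}, $K_\Phi+(r+1)L'$ is $\Q$-effective, so $r+1>a$. By (\ref{a_range}) it follows that $r\geq\lceil n/2\rceil$. Hence the integer $p=n-r$ satisfies
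\begin{equation}\label{p_range}
1\leq p\leq r,\qquad p<a.
\end{equation}

\subsection{The normal bundle}
Since $F$ is monic in $Y$, the hypersurface $\Xcal_F$ lies in the smooth $n$-fold
\[
\mathbb T=\PP(e,1,\ldots,1)\setminus\{[1:0:\cdots:0]\}.
\]
There we have the Euler sequence $0\to\Ocal\to\Ocal(e)\oplus\Ocal(1)^{n}\to T_{\mathbb T}\to0$. So $T_{\mathbb T}(-1)$ is globally generated, and $\det T_{\mathbb T}=\Ocal(n+e)$.

After blowing up $\widetilde V$ further, the tangent spaces at smooth points of $V$ extend to a subbundle $\mathcal T$ of the pullback of $T_{\mathbb T}$ to $\widetilde V$. Define
\[
\Ecal=(T_{\mathbb T}/\mathcal T)\otimes\Ocal(-L).
\]
This bundle is globally generated of rank $p$, with $\det\Ecal=(r+e)L-\det\mathcal T$. Now $\Xcal_F$ is smooth with normal bundle $\Ocal(de)$, and by continuity $\mathcal T$ lies in the pullback of its tangent bundle. So there is a surjection
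\begin{equation}\label{surjection}
\Ecal\longrightarrow\Ocal((de-1)L).
\end{equation}

The differential $T_{\widetilde V}\to\mathcal T$ is generically an isomorphism. Hence $K_{\widetilde V}+\det\mathcal T=K_{\widetilde V}+(r+e)L-\det\Ecal$ is effective. Let $G$ be a general member of the free system $|\det\Ecal|$, and put
\[
\tau=r+e-a.
\]
Push forward to $\Phi$, and add an effective representative of the ample class $-(K_\Phi+aL')$. This gives a $\Q$-divisor $G'\sim_\Q\tau L'$ with $G'\geq\sigma_*G$. No component of $G$ is $\sigma$-exceptional, so $\sigma^*G'\geq G$. Thus
\begin{equation}\label{effective}
\tau\,\sigma^*L'-\det\Ecal\quad\text{is $\Q$-effective.}
\end{equation}

\subsection{Chern classes}
By (\ref{p_range}), a general complete intersection of very ample divisors in $\Phi$, of dimension $p$, misses $\Sigma$. Let $Z\subset\widetilde V$ be its preimage; if $p=r$ this is $\widetilde V$ itself. It is smooth and irreducible. On $Z$ we have $L\sim_\Q\sigma^*L'$, and (\ref{effective}) remains true after restriction. Put
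\[
\gamma_i=c_i(\Ecal)\cdot L^{p-i}\cdot Z,\qquad0\leq i\leq p,
\]
so that $\gamma_0>0$.

The Schur classes of a globally generated bundle are nonnegative on effective cycles \cite[Ex.~12.1.7]{Ful98}, and they include $c_i$ and $c_1c_i-c_{i+1}$. Using this and (\ref{effective}), we find for $i<p$ that
\[
0\leq\gamma_{i+1}\leq c_1(\Ecal)c_i(\Ecal)\cdot L^{p-i-1}\cdot Z\leq\tau\gamma_i.
\]
By (\ref{a_range}) and $r\leq n-1$ we have $\tau<de-1$. So the numbers $\beta_i=\gamma_i/(de-1)^i$ satisfy $\beta_0>\beta_1\geq\cdots\geq\beta_p\geq0$, and therefore $\sum_i(-1)^i\beta_i>0$.

However, (\ref{surjection}) shows that $\Ecal\otimes\Ocal((1-de)L)$ has a trivial quotient, so its top Chern class vanishes. This says exactly that $\sum_i(-1)^i\beta_i=0$. The contradiction proves Proposition \ref{prop_smooth}.

\section{Deduction of the theorems}\label{sec_concluding}

\subsection{Proof of Theorem \ref{thm_BM}}\label{sec_proof_BM}
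Suppose the theorem fails for some $M,N,c,\al,\iota,\ep$. Then there are $\Xcal_j$ and $B_j$ for which the corresponding sets satisfy $|S_j|>jB_j^{\al+\ep}$. By B\'ezout's theorem $|S_j|\ll B_j^{N+1}$, so $B_j\to\infty$. Form $\Xcal$, $S$ and $B$ as in \S\ref{sec_ultra}. Put $\eta=\ep/(M+3)$, and fix a rational number $a$ with $\al<a<\al+\eta$.

Among the irreducible closed $\KK$-subvarieties $V\subset\Xcal$ with
\begin{equation}\label{V_choice}
|S\cap V|\gg B^{-\eta(M-\dim V)}|S|,
\end{equation}
choose one of least dimension. Some component of $\Xcal$ satisfies (\ref{V_choice}), so this is possible. Then $\dim V\geq1$, since otherwise $|S|\ll B^{M\eta}$. By minimality, $S\cap V$ is $\eta$-spread in $V$. In particular $V(\KK)$ is Zariski dense, so $V$ is geometrically integral. The same is then true of almost all $V_j$. As $V_j$ meets $S_j$, we have $a_\iota(V_j)\leq\al<a$.

We transfer this bound to $V$ using \cite[Thm.~1.8(3)]{HMX13}: in a projective family of log canonical pairs with simple normal crossings over a smooth base, the volume of the log canonical divisor is constant. On a resolution of $V$, take $\Delta=\iota D+\frac abL''$, with $b>a$ an integer and $L''\in|bL|$ general. Spread $(\widetilde V,\Delta)$ out to such a family over a $\Q$-variety whose function field is a field of definition inside $\KK$. For almost all $j$, a resolution of $V_j$ occurs as a fibre, and there $K+\iota D+aL$ is big. So this divisor is big on $\widetilde V$ as well.

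Proposition \ref{prop_count} and (\ref{V_choice}) now give $|S|\ll B^{a+2\eta+M\eta}\leq B^{\al+\ep}$. This contradicts the choice of the $S_j$.

\subsection{Proof of Theorem \ref{thm_thin}}
Let $f_0(\X)$ be the coefficient of $Y^d$ in $F$. Its zeros contribute $O_{n,\deg F}(B^{n-1})$ to $N(F,B)$. For the other points, apply Theorem \ref{thm_BM} with $\iota=1$ to
\[
\Xcal=\{(\x,y,w):F(y,\x)=0,\ wf_0(\x)=1\},\qquad\pi(\x,y,w)=\x.
\]
By Lemma \ref{lemma_form}, every subvariety of dimension less than $n$ has $a_1\leq n-1$. The only $\Q$-subvariety of dimension $n$ is $\Xcal$, and it is geometrically integral only if $F$ is absolutely irreducible. By Proposition \ref{prop_affine}, condition (ii) of Theorem \ref{thm_BM} therefore excludes no points if we take $\al=n-1$ for non-exceptional $F$, and $\al=n-1+1/d$ for exceptional $F$.

\subsection{Proof of Theorem \ref{thm_main}}
Let $\al=\max\{n-e(d-1),\lceil n/2\rceil\}\geq1$. Apply Theorem \ref{thm_BM} with $\iota=0$ to each of the $n$ charts $\{X_i=1\}$ of $\Xcal_F$, with $\pi$ given by the other coordinates $X_l$. By Proposition \ref{prop_smooth}, condition (ii) excludes no points. So for every $B'\geq1$, there are $O_{n,d,e,\ep}((B')^{\al+\ep})$ primitive vectors $\x\in[-B',B']^n$ for which $F(Y,\x)$ has a rational root. Having a rational root is unaffected by scaling $\x$, and hence
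\[
N(F,B)\ll_{n,d,e,\ep}1+\sum_{1\leq g\leq B}(B/g)^{\al+\ep}\ll_\ep B^{\al+\ep},
\]
as required.

\begin{thebibliography}{BCSSV25}

\bibitem[BM90]{BM90} V. Batyrev and Yu. Manin, \emph{Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques}, Math. Ann. 286 (1990).

\bibitem[BR21]{BR21} R. Beheshti and E. Riedl, \emph{Linear subspaces of hypersurfaces}, Duke Math. J. 170 (2021).

\bibitem[Bir62]{Bir62} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A 265 (1962).

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BP24]{BP24} D. Bonolis and L. B. Pierce, \emph{Application of a polynomial sieve: beyond separation of variables}, Algebra Number Theory 18 (2024); correction, ibid. (2026).

\bibitem[BPW25]{BPW25} D. Bonolis, L. B. Pierce and K. Woo, \emph{Counting integral points in thin sets of type II: singularities, sieves, and stratification}, arXiv:2505.11226.

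\bibitem[BPW26]{BPW26} D. Bonolis, L. B. Pierce and K. Woo, \emph{Counting points in thin sets: a survey}, arXiv:2603.23334.

\bibitem[Bro03]{Bro03} N. Broberg, \emph{Rational points on finite covers of $\PP^1$ and $\PP^2$}, J. Number Theory 101 (2003).

\bibitem[BCSSV25]{BCSSV25} T. Buggenhout, R. Cluckers, P. Salberger, T. Santens and F. Vermeulen, \emph{Serre's question on thin sets in projective space}, arXiv:2506.13471.

\bibitem[CHM97]{CHM97} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997).

\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[HJ17]{HJ17} C. Hacon and C. Jiang, \emph{On Fujita invariants of subvarieties of a uniruled variety}, Algebr. Geom. 4 (2017).

\bibitem[HMX13]{HMX13} C. Hacon, J. McKernan and C. Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. 177 (2013).

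\bibitem[HBP12]{HBP12} D. R. Heath-Brown and L. B. Pierce, \emph{Counting rational points on smooth cyclic covers}, J. Number Theory 132 (2012).

\bibitem[HL26]{HL26} J. Huang and C. Liu, \emph{The dimension growth conjecture in degree three}, arXiv:2612.12301.

\bibitem[Kol92]{Kol92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).

\bibitem[Kra26]{Kra26} A. Kravatskiy, \emph{Rudin's conjecture on squares in arithmetic progressions from the abc conjecture}, arXiv:2611.37753.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LTT18]{LTT18} B. Lehmann, S. Tanimoto and Yu. Tschinkel, \emph{Balanced line bundles on Fano varieties}, J. Reine Angew. Math. 743 (2018).

\bibitem[McK11]{McK11} D. McKinnon, \emph{Vojta's conjecture implies the Batyrev--Manin conjecture for K3 surfaces}, Bull. Lond. Math. Soc. 43 (2011).

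\bibitem[OAI26]{OAI26} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026, github.com/openai/math.

\bibitem[PS14]{PS14} M. Popa and C. Schnell, \emph{On direct images of pluricanonical bundles}, Algebra Number Theory 8 (2014).

\bibitem[Sal23]{Sal23} P. Salberger, \emph{Counting rational points on projective varieties}, Proc. Lond. Math. Soc. 126 (2023).

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem[Sil05]{Sil05} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. 145 (2005).

\bibitem[Vie83]{Vie83} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983).

\bibitem[Voj87]{Voj87} P. Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math. 1239, Springer, 1987.

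\bibitem[Voj00]{Voj00} P. Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth problem}, Contemp. Math. 270 (2000).

\end{thebibliography}

\end{document}
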